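# Painlevé V and the deformed Laguerre ensemble for every β = 2p and β = 2/p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrester and Ormerod characterized a Laguerre unitary (β = 2) average with a root and a jump singularity by a solution of Painlevé V. We show that the same transcendents govern the corresponding averages for β = 2p and β = 2/p, for every positive integer p. Each average satisfies an explicit linear differential system of size p with Painlevé V coefficients, whatever the number of eigenvalues. In the soft-edge limit we obtain, for every even β, a linear equation of order β/2 with Painlevé II coefficients that characterizes the Tracy–Widom distribution $F_\beta$.

## 1. Introduction

Let $\mu,\alpha>-1$, $\nu=\mu+\alpha$, $t>0$ and $(\xi_0,\xi_1)\in\mathbb C^2\setminus\{0\}$. Put

$$w(x)=(\xi_0 1_{x<t}+\xi_1 1_{x>t})\,x^\mu|x-t|^\alpha e^{-x},$$

$$Z_{\beta,n}[f]=\int_{0<x_1<\dots<x_n}\prod_l f(x_l)\prod_{i<l}(x_l-x_i)^\beta\,dx,\qquad \Delta_n=Z_{2,n}[w],\qquad \sigma_n=t\frac{d}{dt}\log\Delta_n .$$

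The monic orthogonal polynomials of $w$ satisfy $xP_n=P_{n+1}+b_nP_n+a_n^2P_{n-1}$.

### Known results

Forrester and Ormerod [FO] showed that

$$\theta_n=b_n-2n-1-\nu-t,\qquad \kappa_n=(n+\mu/2)t+a_n^2-\sum_{i<n}b_i$$

solve the Painlevé V Hamiltonian system after a birational change of variables. This determines the β = 2 average $\Delta_n$. The best related results I know are the following.

- **β = 2.** There are extensions to several jumps [LCX] and to several root factors [ML].
- **β = 1, 4.** Gap probabilities have Painlevé formulas [TW2], through Pfaffian structures tied to β = 2 [AFNM]. Fyodorov [Fy] recently reduced β = 1, 4 partition functions for a different weight to β = 2 recurrence coefficients.
- **General β.** Such integrals satisfy linear systems of size $n+1$ (see [FR]). The size grows with the number of eigenvalues.
- **Even β at the soft edge.** Rumanov [R1] related $F_\beta$ to a nonlinear Calogero–Painlevé system with β/2 particles; see also [BCR, IP]. Beyond β = 4, a reduction to ordinary Painlevé II was found for β = 6 [R2, GIKM, Li].
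- **Conformal field theory.** At the matching central charges, Bershtein, Grigorev and Shchechkin [BGS] construct solutions of a modified Riemann–Hilbert problem from conformal blocks, with particular attention to $c=-2$ (our $p=2$).

### New results

Fix integers $p\ge1$ and $N\ge p-1$. For $0\le j\le p-1$, with $c_{-1}=c_p=0$, consider

$$p\,t\,c_j'=(j+1)c_{j+1}+\big[\sigma_{N-j}+j(b_{N-j}-t)-(p-1)(N-j)\big]c_j-(p-j)\,a_{N-j+1}^2\,c_{j-1}.\tag{S}$$

Eliminating $c_1,\dots,c_{p-1}$ in turn gives a scalar linear equation of order $p$ for $c_0$. By Section 2, its coefficients are rational in $t$, the Forrester–Ormerod solution $(\theta_N,\kappa_N)$ and its derivatives. The integer $N$ enters these rational functions only as a parameter.

We work on any $t$-interval where $\Delta_1,\dots,\Delta_{N+1}$ do not vanish. If $w\ge0$, this may be all of $(0,\infty)$.

**Theorem 1.**

**(a) β = 2p.** Let $n\ge0$, $N=pn+2p-2$ and $v=(x(x-t))^{p-1}w$. Then (S) has a solution with

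$$c_0=(t^\nu e^{-t})^{1-1/p}\,Z_{2p,n}[v].$$

**(b) β = 2/p.** Let $u=x^{(\mu+1)/p-1}|x-t|^{(\alpha+1)/p-1}e^{-x/p}$. Let $Z^{(k)}$ be the part of $Z_{2/p,N}[u]$ in which exactly $k$ points lie below $t$. The components $c_0$ of the solutions of (S) are exactly the functions

$$\sum_{k=0}^N C_kZ^{(k)},\qquad\text{where}\quad \xi_1C_{k+p}=(-1)^{p-1}\xi_0C_k\quad(0\le k\le N-p).$$

**(c) Uniqueness.** If $\xi_0\ne0$, the solution in (a) is, up to a constant factor, the only one with $c_0=O(t^Ke^{-(p-1)t/p})$ as $t\to\infty$ for some $K$. The factor is fixed by

$$Z_{2p,n}[v]\sim\big((-1)^{p-1}\xi_0\,t^{\alpha+p-1}\big)^n\,Z_{2p,n}[x^{\mu+p-1}e^{-x}].$$

For $p=1$, (S) reads $tc_0'=\sigma_Nc_0$, which is the case treated in [FO]. Remark 5 extends (a) to the whole range in which $Z_{2p,n}[v]$ converges.

Part (b) contains the average $Z_{2/p,N}[(1-\zeta1_{x>t})u]$: take $\xi_0=1$, $\xi_1=(-1)^{p-1}(1-\zeta)^p$ and $C_k=(1-\zeta)^{N-k}$. For $\zeta\neq 1$, multiplying $1-\zeta$ by the $p$-th roots of unity gives $p$ independent averages with the same Painlevé solution. In this sense the order $p$ is optimal.

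Because the size of (S) does not depend on $N$, the system has a large-$N$ limit. Consider the β-ensemble with weight $x^ae^{-\beta x/2}$, where $a>-1$ is fixed. By [RRV, Theorem 1.4], its largest points, rescaled as $(x-4N)/(2^{4/3}N^{1/3})$, converge jointly in law to the Airy$_\beta$ process. Let $F_\beta$ be the distribution function of the top point of that process.

Let $q>0$ be the Hastings–McLeod solution of $q''=sq+2q^3$, so that $(\log F_2)''=-q^2$ [TW1]. Define

$$\tau_0=F_2,\qquad \tau_1=qF_2,\qquad \tau_{l+1}\tau_{l-1}=\tau_l'^2-\tau_l\tau_l''.$$

Lemma 7 shows that these Painlevé II tau functions are positive. Put

$$\varphi=(\log\tau_{p-1})',\qquad V_i=(2i+1)\varphi^{(i)}-s\,\delta_{i1}-2\,\delta_{i2},$$

and consider, for $0\le r\le p-1$ and with $g_{-1}=0$,

$$p\,g_r'=-(p-r)\,g_{r-1}+\sum_{i=0}^{p-1-r}\binom{r+i}{i}V_i\,g_{r+i}.\tag{T}$$

This is equivalent to a scalar linear equation of order $p$ for $g_{p-1}$. Let $\mathcal E$ be the solution space of that scalar equation.

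**Theorem 2.** Let $E_k(s)$ be the probability that the Airy$_{2/p}$ process has exactly $k$ points in $(s,\infty)$. Then $E_0=F_{2/p},E_1,\dots,E_{p-1}$ form a basis of $\mathcal E$. Moreover, $F(s)=F_{2p}(p^{-2/3}s)$ is the unique element of $\mathcal E$ such that $1-F=o(E)$ as $s\to+\infty$ for every nonzero $E\in\mathcal E$.

In terms of $Y=\tau_{p-1}^{-1/p}g_{p-1}$ and $V_1=3\varphi'-s$, the first scalar equations are

$$\begin{aligned}
\beta=4:&\quad 4Y''+V_1Y=0,\\
\beta=6:&\quad 27Y'''+12V_1Y'+(8\varphi''-2)Y=0,\\
\beta=8:&\quad 128Y''''+80V_1Y''+(120\varphi''-32)Y'+\big(33\varphi'''+\tfrac92V_1^2\big)Y=0 .
\end{aligned}$$

The first is solved by $q^{-1/2}\exp(\pm\frac12\int_s^\infty q)$, in agreement with the formulas of [TW2] for $F_1$ and $F_4$.

To my knowledge, Theorem 1 is new for all $p\ge3$, and for $p=2$ with general exponents. Theorem 2 appears to be the first reduction of $F_\beta$ to ordinary Painlevé II for even $\beta\ge8$.

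**Method.** The averaged characteristic polynomial solves the quantum Painlevé V equation, a known fact (see [Na]). Rumanov [R1] recognized that integer values of the parameter in such equations are special. Here we show that the equation preserves the span of $p$ consecutive orthogonal polynomials, and that both families of averages produce polynomials in this span.

## 2. The coefficients of (S)

The identities in this section are essentially those of [FO, BC]. We derive them in the form needed later.

A hat denotes an object after the rescaling $x\mapsto tx$. Thus

$$w_*=x^\mu|x-1|^\alpha e^{-tx},\qquad \hat w=(\xi_01_{x<1}+\xi_11_{x>1})\,w_*,$$

and

$$\hat\Delta_n=t^{-n(n+\nu)}\Delta_n,\qquad \hat b_n=b_n/t,\qquad \hat a_n^2=a_n^2/t^2.$$

In particular $\Delta_n$ is analytic in $t>0$. It is not identically zero. Indeed, it is $\xi_1^n$ times a positive function if $\xi_0=0$, and otherwise it is asymptotic to a nonzero multiple of $t^{n\alpha}$ at infinity.

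Let $h_n=\int P_n^2w=\Delta_{n+1}/\Delta_n$. Differentiating the orthogonality relations of $\hat w$ gives

$$\partial_t\hat P_n=\hat a_n^2\hat P_{n-1},\qquad \partial_t\log\hat h_n=-\hat b_n .\tag{1}$$

By the second relation, the subleading coefficient $-\sum_{i<n}b_i$ of $P_n$ equals $\sigma_n-n(n+\nu)$. Comparing subleading coefficients in the first relation as well, we get

$$b_n=2n+1+\nu+\sigma_n-\sigma_{n+1},\qquad a_n^2=n(n+\nu)+t\sigma_n'-\sigma_n .\tag{2}$$

Put $R_n=-h_n'/h_n=(\sigma_n-\sigma_{n+1})/t$. We claim that

$$a_n^2R_nR_{n-1}=\sigma_n'(\sigma_n'-\alpha),\qquad a_n^2(1-R_n)(1-R_{n-1})=(n+\sigma_n')(n+\mu+\sigma_n').\tag{3}$$

By analyticity in the exponents we may assume $\mu,\alpha\ge1$. Let $(y,e)$ be $(t,\alpha)$ or $(0,\mu)$, and put $I_n=\int P_nw/(x-y)\,dx$. Orthogonality gives

$$\int\frac{P_n^2w}{x-y}\,dx=P_n(y)I_n,\qquad \int\frac{P_nP_{n-1}w}{x-y}\,dx=P_{n-1}(y)I_n=P_n(y)I_{n-1}+h_{n-1}.$$

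Hence $X_n=eP_n(y)I_n/h_n$ and $Y_n=eP_{n-1}(y)I_n/h_{n-1}$ satisfy $a_n^2X_nX_{n-1}=Y_n(Y_n-e)$.

For $y=t$, differentiating the orthogonality relations in $t$ gives $X_n=R_n$ and

$$\sigma_n'=Y_n=\frac{\alpha P_{n-1}(t)}{h_{n-1}}\int\frac{P_nw}{x-t}\,dx .\tag{4}$$

This step needs only $\alpha\ge1$. For $y=0$, the identities $\int\partial_x(P_n^2w)=\int\partial_x(P_nP_{n-1}w)=0$ give $X_n=1-R_n$ and $Y_n=-n-\sigma_n'$. This proves (3).

Set $B_n=(t-2n-\nu)\sigma_n'-\sigma_n+n\alpha$. By (2) and (3), $a_n^2(R_n+R_{n-1})=B_n$. Also $a_n^2(R_{n-1}-R_n)=(a_n^2)'=t\sigma_n''$. Therefore

$$\sigma_{n-1}-\sigma_n=\frac{t\,(B_n+t\sigma_n'')}{2a_n^2},\tag{5}$$

$$(t\sigma_n'')^2=B_n^2-4a_n^2\,\sigma_n'(\sigma_n'-\alpha).\tag{6}$$

With $a_n^2$ given by (2), equation (6) is the σ-form of Painlevé V. By (2) and (5), every coefficient of (S) is rational in $t$, $\sigma_N$ and its derivatives.

Finally, $\theta_N=t(R_N-1)$ and $\kappa_N=t(N+\mu/2+\sigma_N')$. So (3) and (2) express $\sigma_N$ rationally through $t,\theta_N,\kappa_N$ whenever $\theta_N\not\equiv0,-t$, as the change of variables in [FO] also requires.

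## 3. A partial differential equation and its reduction

Put $W=x(x-1)$, $\lambda_n=n(n+\nu+1)$ and

$$\rho=\frac{\partial_x(Ww_*)}{w_*}=(\nu+2)x-(\mu+1)-tW,\qquad H_N=W\partial_x^2+\rho\,\partial_x+Nt(x-1)-\lambda_N .$$

Since $\nu>-2$, the sequence $\lambda_0,\lambda_1,\dots$ is strictly increasing. We study polynomials $\Pi(x)$, depending on $t$, that satisfy

$$p\,t\,\partial_t\Pi=H_N\Pi.\tag{7}$$

The function $Ww_*$ vanishes at $0$, $1$ and $\infty$. So $H_N$ is symmetric with respect to $w_*$ on each of $J_0=(0,1)$ and $J_1=(1,\infty)$. For any polynomial $\Pi$, the functional $M(f)=\int_{J_i}\Pi fw_*\,dx$ therefore satisfies

$$p\,t\,\partial_tM(f)-M\big((H_N-ptx)f\big)=\int_{J_i}(p\,t\,\partial_t\Pi-H_N\Pi)\,fw_*\,dx\tag{8}$$

for every fixed polynomial $f$.

Given $x_1,\dots,x_k$, write $Q(x)=\prod_i(x-x_i)$ and $\Sigma_r=\sum_i(x-x_i)^{-r}$. Polynomial division gives

$$\begin{aligned}
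\sum_i\frac{\rho(x_i)}{x-x_i}&=\rho\Sigma_1-k(\nu+2)+kt(x-1)+t\sum_ix_i,\\
2\sum_{i\ne l}\frac{W(x_i)}{(x-x_i)(x_i-x_l)}&=W(\Sigma_1^2-\Sigma_2)-k(k-1),\\
\sum_i\frac{W'(x_i)}{x-x_i}&=W'\Sigma_1-2k,\\
\sum_i\frac{W(x_i)}{(x-x_i)^2}&=W\Sigma_2-W'\Sigma_1+k .
\end{aligned}\tag{9}$$

Now take $N$ variables. Let $\hat u=(|W|w_*)^{1/p}/|W|$ and $\omega=\prod_l\hat u(x_l)\prod_{i<l}(x_l-x_i)^{2/p}$. For $0\le k\le N$ define

$$\Pi_k(x)=\int_{0<x_1<\dots<x_k<1<x_{k+1}<\dots<x_N}Q(x)\,\omega\,dx_1\cdots dx_N .$$

**Lemma 3.** Each $\Pi_k$ solves (7).

*Proof.* We have

$$0=p\sum_i\int\partial_{x_i}\Big[W(x_i)\frac{Q(x)}{x-x_i}\,\omega\Big].$$

There are no boundary terms, because $W\hat u$ vanishes at $0,1,\infty$ and $\omega$ vanishes when two points meet.

The quotient $Q(x)/(x-x_i)$ does not depend on $x_i$, and $(W\hat u)'=\rho\hat u/p$. So the total integrand is $Q\omega$ times the sum of the first two expressions in (9), with $k=N$. Now use $Q\Sigma_1=Q'$, $Q(\Sigma_1^2-\Sigma_2)=Q''$ and $\omega\sum x_i=-p\,\partial_t\omega$. ∎

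**Lemma 4.** The polynomial $\Pi=\sum_{j=0}^{p-1}\hat c_j(t)\hat P_{N-j}$ solves (7) if and only if $c_j=t^{\lambda_N/p-N+j}\hat c_j$ solves (S).

*Proof.* Apply Lemma 3 with $p=1$ and $n$ variables, and sum with weights $\xi_0^k\xi_1^{n-k}$. By Heine's formula the sum is $\hat\Delta_n\hat P_n$. Hence

$$H_n\hat P_n=t\,\partial_t\hat P_n+\big(\sigma_n-n(n+\nu)\big)\hat P_n .$$

Let $n=N-j$, so that $H_N=H_n+jt(x-1)+\lambda_n-\lambda_N$. The three-term recurrence and (1) give

$$(H_N-pt\partial_t)\hat P_n=jt\,\hat P_{n+1}+\big[\sigma_n+n+j(b_n-t)-\lambda_N\big]\hat P_n-(p-1-j)\frac{a_n^2}{t}\hat P_{n-1}.$$

The first coefficient vanishes at $j=0$ and the last at $j=p-1$. Thus no polynomial outside $\hat P_N,\dots,\hat P_{N-p+1}$ appears.

Now compare coefficients in (7). Passing from $\hat c_j$ to $c_j$ removes the factors $t^{\pm1}$ and adds $\lambda_N-pn$ to the diagonal. The result is (S). ∎

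A polynomial of degree at most $N$ has the form in Lemma 4 exactly when it is $\hat w$-orthogonal to all polynomials of degree at most $N-p$.

## 4. Proof of Theorem 1(a)

Let $\hat v=W^{p-1}\hat w$, and let $\omega_k=\prod_l\hat v(x_l)\prod_{i<l}(x_l-x_i)^{2p}$ on $0<x_1<\dots<x_k$. Put $k=n+1$ and $m=pk-1=N-p+1$. Define

$$\Psi(z)=\int Q(z)^{-p}\,\omega_k,\qquad \mathcal M(f)=[z^{-1}]\,f(z)\Psi(z).$$

Here $Q^{-p}$ is expanded as a formal series in $1/z$ and integrated term by term. The series starts with $z^{-pk}$, so

$$\mathcal M(f)=0\quad\text{if }\deg f\le pk-2=N-p.\tag{10}$$

**Step 1: $\mathcal M$ is represented by a polynomial of degree $N$.** The coefficient $[z^{-1}]\,fQ^{-p}$ is the sum of the residues at $x_1,\dots,x_k$. By symmetry, with $\tilde Q(x)=\prod_{l\le n}(x-x_l)$,

$$\mathcal M(f)=\frac1{(p-1)!}\int\omega_n\int_0^\infty \hat v\,\tilde Q^{2p}\,\partial_x^{p-1}\big(f\tilde Q^{-p}\big)\,dx .$$

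The poles have order at most $2p-1$, so $\tilde Q^{2p}$ cancels them.

Integrate by parts $p-1$ times. The boundary terms are $\partial_x^i(\hat v\tilde Q^{2p})\,\partial_x^{p-2-i}(f\tilde Q^{-p})$ with $0\le i\le p-2$. They vanish to order at least $2$ at each $x_l$, at least $\mu+1$ at $0$, and at least $\alpha+1$ at $1$. Hence $\mathcal M(f)=\int\Pi f\hat w\,dx$, where

$$\Pi(x)=\frac{(-1)^{p-1}}{(p-1)!}\int\frac{\partial_x^{p-1}\big(W^{p-1}w_*\tilde Q^{2p}\big)}{w_*\,\tilde Q^{p}}\;\omega_n .$$

For $i\le p-1$, the quotient $(W^{p-1}w_*)^{(i)}/w_*$ is a polynomial of degree $2p-2$ with leading coefficient $(-t)^i$. The quotient $(\tilde Q^{2p})^{(i)}/\tilde Q^p$ is a polynomial of degree at most $pn-i$. So $\Pi$ is a polynomial of degree at most $N$, and its coefficient of $x^N$ is $t^{p-1}Z_{2p,n}[\hat v]/(p-1)!$. By (10), it has the form in Lemma 4.

**Step 2: the differential equation.** Start from

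$$0=\sum_i\int\partial_{x_i}\Big[\frac{W(x_i)}{z-x_i}\,Q(z)^{-p}\,\omega_k\Big].$$

We have $(W\hat v)'=(\rho+(p-1)W')\hat v$. So the integrand is $Q^{-p}\omega_k$ times the combination of the four expressions in (9) with coefficients $1,\ p,\ p-1,\ p+1$. That combination equals

$$W(p\Sigma_1^2+\Sigma_2)+(\rho-2W')\Sigma_1+k\big(t(z-1)-\nu-m\big)+t\sum_ix_i .$$

Multiplying by $p$ and integrating gives

$$p\,t\,\partial_t\Psi=W\Psi''+(2W'-\rho)\Psi'+(m+1)\big(t(z-1)-\nu-m\big)\Psi .$$

Move the $z$-derivatives onto $f$ in the definition of $\mathcal M$. This yields

$$p\,t\,\partial_t\mathcal M(f)=\mathcal M\big((H_m-tx)f\big),\qquad H_m-tx=H_N-ptx+(p-1)t+\lambda_N-\lambda_m .$$

Put $\tilde\Pi=e^{-(p-1)t/p}\,t^{(\lambda_m-\lambda_N)/p}\,\Pi$. Sum (8) over the two intervals with weights $\xi_0,\xi_1$. It follows that $pt\partial_t\tilde\Pi-H_N\tilde\Pi$ is $\hat w$-orthogonal to every polynomial. It has degree at most $N$, and $\Delta_{N+1}\neq0$, so it is zero.

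Lemma 4 now gives a solution of (S) with

$$(p-1)!\,c_0=e^{-(p-1)t/p}\,t^{\lambda_m/p-m}\,Z_{2p,n}[\hat v].$$

Finally, $Z_{2p,n}[v]=t^{n(\nu+m)}Z_{2p,n}[\hat v]$ and $\lambda_m/p-m-n(\nu+m)=\nu(1-1/p)$. This proves (a). ∎

**Remark 5 (the full range).** The integral $Z_{2p,n}[v]$ converges for all $\mu,\alpha>-p$. In that range, replace $(\mu,\alpha)$ by $(\mu+\delta,\alpha+\delta)$. The moments of $w$, and hence their Hankel determinants $\Delta_k$, continue meromorphically in $\delta$, with poles independent of $t$.

Define $\Delta_k$ at $\delta=0$ as its leading Laurent coefficient, and define $a_k^2,b_k$ by (2). Away from the zeros of these leading coefficients, each $\sigma_k$ is holomorphic at $\delta=0$. The scalar equation for $c_0$ and equation (6) hold for large real $\delta$. By the identity theorem they hold at $\delta=0$. So (a) holds for all $\mu,\alpha>-p$.

## 5. Proof of Theorem 1(b) and (c)

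For $N\ge p$ define vectors $M^{k,i}\in\mathbb C^{N-p+1}$ by

$$M_l^{k,i}=\int_{J_i}\Pi_k(x)\,x^l\,w_*(x)\,dx,\qquad 0\le l\le N-p .$$

**Lemma 6.** We have $M^{k,0}=0$ for $k>N-p$, and $M^{k,1}=0$ for $k<p$. For $0\le k\le N-p$,

$$M^{k+p,1}=(-1)^pM^{k,0}.$$

The proof uses the Selberg and Aomoto formulas and their Laguerre limits [Ao; Fo1, Chapter 4]. Write $\gamma(x)=\Gamma(x/p)$. In our normalization the integrals are

$$S_k:=Z_{2/p,k}\big[x^{\frac{\mu+1}p-1}(1-x)^{\frac{\alpha+1}p-1}1_{x<1}\big]=\prod_{j=0}^{k-1}\frac{\gamma(\mu+1+j)\,\gamma(\alpha+1+j)\,\gamma(j+1)}{\gamma(\nu+1+k+j)\,\gamma(1)},$$

$$L_n(c):=Z_{2/p,n}\big[z^{c/p-1}e^{-z/p}\big]=p^{\,n(c+n-1)/p}\prod_{j=0}^{n-1}\frac{\gamma(c+j)\,\gamma(j+1)}{\gamma(1)}\qquad(c>0).$$

In the first ensemble, the mean of $\prod(x-x_l)$ is the monic Jacobi polynomial $\mathcal J_k$ for the weight $x^\mu(1-x)^\alpha$ on $(0,1)$. Its squared norm is

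$$\|\mathcal J_k\|^2=\frac{k!\,\Gamma(k+\mu+1)\Gamma(k+\alpha+1)\Gamma(k+\nu+1)}{\Gamma(2k+\nu+1)\Gamma(2k+\nu+2)} .$$

For $k=0$, the factors with arguments $k+\nu+1$ and $2k+\nu+1$ are cancelled, here and below. In the second ensemble, the mean of $\prod(y-z_l)$ is proportional to ${}_1F_1(-n;c;y)$.

*Proof of Lemma 6.* By Lemma 3 and (8), every $M^{k,i}$ solves the closed system

$$p\,t\,M_l'=(N-p-l)\,t\,M_{l+1}+\big[\lambda_l-\lambda_N-(N-l)t\big]M_l-l(l+\mu)M_{l-1},\qquad 0\le l\le N-p.\tag{11}$$

We identify these solutions by their behaviour at $0$ and at $\infty$. Write $e_k=(\lambda_k-\lambda_N)/p$, which increases strictly with $k$.

**Step 1: a basis.** In $\Pi_k$, substitute $x_l=1+z_l/t$ for $l>k$ and let $t\to0$. Uniformly for $x\in[0,1]$,

$$t^{-e_k}\Pi_k(x)\to A_k\mathcal J_k(x),\qquad A_k=(-1)^{N-k}S_k\,L_{N-k}(\nu+2k+2).$$

Dominated convergence applies for the following reason. The only $t$-dependent factor that can be singular is $(z_l+t)^{(\mu+1)/p-1}$. Its product with the factor $t|x-x_l|\le z_l+t$ from $Q$ is bounded by a positive power of $z_l+1$.

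Thus $M^{k,0}=O(t^{e_k})$ for all $k$, and $M_k^{k,0}\sim A_k\|\mathcal J_k\|^2t^{e_k}$ for $k\le N-p$. So $M^{0,0},\dots,M^{N-p,0}$ form a basis of solutions of (11). Moreover, if $M=\sum_rd_rM^{r,0}$ and $r$ is the least index with $d_r\ne0$, then

$$M_r\sim d_rA_r\|\mathcal J_r\|^2\,t^{e_r}\qquad(t\to0).\tag{12}$$

For $k>N-p$, the bound $M^{k,0}=O(t^{e_k})$ is incompatible with (12) for every $r\le N-p$. Hence $M^{k,0}=0$.

**Step 2: decay at infinity.** System (11) has the form $M'=(\mathsf A+\mathsf B/t)M$. The matrix $\mathsf A$ is triangular, with distinct eigenvalues $-(N-l)/p$ for $0\le l\le N-p$. Such a system has a basis of solutions asymptotic to $e^{-(N-l)t/p}$ times a power of $t$ times a nonzero vector [CL, Chapter 5].

Let $\mathcal V_k$ be the space of solutions bounded at infinity by a power of $t$ times $e^{-(N-k)t/p}$. Then $\dim\mathcal V_k=k+1$ for $0\le k\le N-p$, and $\mathcal V_k=0$ for $k<0$.

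In the defining integrals, each point $x_l>1$ contributes a factor $e^{-t/p}$, and $x\in J_1$ contributes $e^{-t}$. Hence $M^{k,0}\in\mathcal V_k$ and $M^{k+p,1}\in\mathcal V_k$.

It follows that $M^{k+p,1}=0$ for $-p\le k<0$. For $k\ge0$, the vectors $M^{0,0},\dots,M^{k,0}$ span $\mathcal V_k$, so

$$M^{k+p,1}=\sum_{r\le k}d_rM^{r,0}$$

for some constants $d_r$.

**Step 3: only $d_k$ survives.** Put $n=N-k-p$ and $c=\nu+2k+p+1$, so that $e_{k+p}=e_k+c$. In $M_l^{k+p,1}$, substitute $x=1+y/t$, and $x_i=1+z_i/t$ for $i>k+p$. Aomoto's formula gives, as $t\to0$,

$$M_l^{k+p,1}=t^{e_k+k-l}\Big(A_{k+p}\int_0^\infty y^{c-1+l-k}e^{-y}\,{}_1F_1(-n;c+1;y)\,dy+o(1)\Big).$$

Dominated convergence applies again: the interactions with the $k+p\ge p$ inner points make the total powers of $z_i+t$ and of $y+t$ positive.

Comparison with (12) gives $d_r=0$ for $r<k$. For $l=k$, the Chu–Vandermonde sum evaluates the integral, and we obtain

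$$d_k=\frac{A_{k+p}}{A_k\|\mathcal J_k\|^2}\cdot\frac{n!\,\Gamma(c)\Gamma(c+1)}{\Gamma(c+n+1)} .$$

**Step 4: the constant.** Gauss's multiplication formula says

$$G(x):=\prod_{j=0}^{p-1}\gamma(x+j)=(2\pi)^{(p-1)/2}\,p^{1/2-x}\,\Gamma(x).$$

Cancelling common factors in the products for $S$ and $L$ gives

$$\frac{A_{k+p}}{A_k}=(-1)^pp^{-c}\,\frac{G(k+1)\,G(k+\mu+1)\,G(k+\alpha+1)\,G(k+\nu+1)\,G(c+n+1)}{G(2k+\nu+1)\,G(2k+\nu+2)\,G(c)\,G(c+1)\,G(n+1)} .$$

There are five factors above and five below. The arguments below sum to $c$ more than those above. So replacing each $G$ by $\Gamma$ exactly cancels $p^{-c}$. Substituting into Step 3 gives $d_k=(-1)^p$. ∎

*Proof of (b).* Let the $C_k$ satisfy the stated relations, and put $\Pi=\sum_kC_k\Pi_k$. By Lemma 6, for $0\le l\le N-p$,

$$\int\Pi\,x^l\,\hat w\,dx=\sum_{k=0}^{N-p}\big(\xi_0C_k+(-1)^p\xi_1C_{k+p}\big)M_l^{k,0}=0 .$$

For $N=p-1$ there is no condition to check. Lemmas 3 and 4 now give a solution of (S). Its component $c_0$ is $t^{\lambda_N/p-N}$ times the coefficient of $x^N$ in $\Pi$. Undoing the rescaling shows that $c_0=\sum_kC_kZ^{(k)}$.

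The admissible vectors $(C_k)$ form a space of dimension $p$. The $Z^{(k)}$ are linearly independent, because they are analytic and

$$\log Z^{(N-r)}=-rt/p+O(\log t)\qquad(t\to\infty).\tag{13}$$

For the lower bound in (13), restrict the points to $(1,2)\cup(t+1,t+2)$. Thus we have found all solutions of (S). ∎

*Proof of (c).* If $\xi_0\ne0$, the free parameters in (b) are $C_N,\dots,C_{N-p+1}$. By (13), the stated decay holds exactly when $C_N=\dots=C_{N-p+2}=0$. This leaves a one-dimensional space.

The asymptotic formula for $Z_{2p,n}[v]$ follows by dominated convergence on the region where all $x_l<t/2$; the remainder is exponentially small. So the solution in (a) is a nonzero element of that space. ∎

## 6. Proof of Theorem 2

Take $\mu=0$, $\xi_0=1$, $\xi_1=0$, and let $\alpha=l$ be a nonnegative integer. Write $\Delta_n^{(l)}>0$ for the corresponding $\Delta_n$. Put

$$\epsilon=(4/N)^{1/3},\qquad t=4N+4s/\epsilon,\qquad n=N-j,\qquad \eta=j\epsilon .$$

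Note that $4/\epsilon=2^{4/3}N^{1/3}$. We have $t=4NT$ and $n=NU$, where $T=1+\epsilon^2s/4$ and $U=1-\epsilon^2\eta/4$. Also $t\partial_t=N\epsilon T\partial_s$. For a function of $j$, write $f_\pm(j)=f(j\pm1)$ and $Df=(f_+-f)/\epsilon$.

### 6.1 Convergence of the coefficients

Say that a family $\phi_N(j,s)$ *converges to order $k$* to a smooth function $\Phi(\eta,s)$ if

$$D^i\phi_N(j,\cdot)\to\partial_\eta^i\Phi(0,\cdot)\quad\text{in }C^\infty_{\rm loc}(\mathbb R),\qquad\text{for all fixed }j\in\mathbb Z\text{ and }0\le i\le k .$$

This property is preserved by sums, by shifts in $j$ and by $\partial_s$. It is also preserved by products, and by reciprocals when $\Phi(0,\cdot)$ has no zeros. The last two facts follow by induction on $k$ from

$$D(\phi\psi)=(D\phi)\psi+\phi_+D\psi,\qquad D(1/\phi)=-D\phi/(\phi\phi_+).$$

Define $y(j,s)=T\,\partial_s\log\big(e^{-lt/2}\Delta_n^{(l)}\big)$, so that $\sigma_n=lt/2+N\epsilon y$.

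**Lemma 7.** For every $l\ge0$:

1. We have $\tau_l>0$, and $K_Ne^{-lt/2}\Delta_N^{(l)}\to\tau_l$ in $C^\infty_{\rm loc}(\mathbb R)$ for suitable constants $K_N>0$.
2. The family $y$ converges to every order to $\varphi_l(s+\eta)$, where $\varphi_l=(\log\tau_l)'$.

*Proof.* Let $*$ stand for any polynomial in $\epsilon,s,\eta,y,y_s,y_{ss}$ with coefficients independent of $N$. Direct substitution gives

$$\sigma_n'=\frac l2+\frac{y_s}\epsilon,\qquad t\sigma_n''=NTy_{ss},$$

$$a_n^2=N^2\big(U^2+\epsilon^2y_s+\epsilon^3*\big),\qquad B_n=\frac N\epsilon\big((4T-2U)y_s-\epsilon^2y+\epsilon^3*\big).$$

Since $\sigma_{n-1}-\sigma_n=(4/\epsilon)Dy$, equation (5) becomes

$$Dy=\frac{y_s+\epsilon*}{1+\epsilon*}.\tag{14}$$

*Statement 1 implies statement 2.* Replacing $N$ by $N-j$ at fixed $t$ changes $s$ by an affine map that tends to the identity. So statement 1 also holds for $\Delta^{(l)}_{N-j}$, and $y$ converges to order $0$.

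Suppose $y$ converges to order $k$. By (14), $Dy$ converges to order $k$ to $\varphi_l'(s+\eta)$. Hence $y$ converges to order $k+1$, and statement 2 follows by induction.

In addition, dividing (6) by $N^2$ at $j=0$ and passing to the limit gives the σ-form of Painlevé II:

$$\varphi_l''^2+4\varphi_l'\big(\varphi_l'^2-s\varphi_l'+\varphi_l\big)=l^2 .\tag{15}$$

*Statement 1 for $l=0$.* This says that the distribution function of the largest Laguerre unitary eigenvalue converges to $F_2$ locally uniformly, together with all derivatives. That is proved in [Bo, §3].

*Statement 1 for $l=1$.* For the weight with $l=0$ we have $h_n'=P_n(t)^2e^{-t}$ and $P_n(t)=\Delta_n^{(1)}/\Delta_n^{(0)}$. Hence

$$\big(e^{-t/2}\Delta_n^{(1)}\big)^2=-R_n\,\Delta_{n+1}^{(0)}\Delta_n^{(0)} .$$

By the case $l=0$, $N\epsilon R_n=(Dy)_-/T\to\varphi_0'=-q^2$. Taking square roots gives the limit $qF_2=\tau_1>0$.

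*Induction step.* Let $l\ge1$, and assume the lemma for $l-1$ and $l$. Heine's formula and its analogue for the Cauchy transform give

$$P_{n-1}(t)=\frac{\Delta_{n-1}^{(l+1)}}{\Delta_{n-1}^{(l)}},\qquad \int\frac{P_nw}{t-x}\,dx=\frac{\Delta_{n+1}^{(l-1)}}{\Delta_n^{(l)}} .$$

The second identity follows from Heine's formula by symmetrizing over the $n+1$ variables, using the partial fraction expansion of $1/Q(t)$. So (4) reads

$$l\,\Delta_{n-1}^{(l+1)}\Delta_{n+1}^{(l-1)}=-\sigma_n'\,\big(\Delta_n^{(l)}\big)^2 .$$

Since $\epsilon\sigma_n'\to\varphi_l'$, we get the required convergence to $-\varphi_l'\tau_l^2/\tau_{l-1}=\tau_{l+1}$.

This limit is nonnegative, so $\varphi_l'\le0$. At a zero of $\tau_{l+1}$ we would therefore have $\varphi_l'=\varphi_l''=0$, which contradicts (15). Hence $\tau_{l+1}>0$. ∎

### 6.2 The limit of (S)

Now let $l=p-1$. For a solution $c$ of (S) and a function $f(j)$ independent of $t$, put

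$$\langle c,f\rangle=\sum_{j=0}^{p-1}\frac{c_j\,f(j)}{N(N-1)\cdots(N-j+1)} .$$

Then (S) gives $p\,t\,\partial_t\langle c,f\rangle=\langle c,\mathcal Af\rangle$, where

$$\mathcal Af=j(n+1)f_-+\big[\sigma_n+j(b_n-t)-l\,n\big]f-(l-j)\frac{a_n^2}{n}f_+ .$$

The values $f(-1)$ and $f(p)$ enter with coefficient zero. By (2),

$$b_n-t=-2n+p+\frac4\epsilon\big((Dy)_--s-\eta\big),\qquad \frac{a_n^2}n=n+\frac4\epsilon z,\qquad\text{where } z=\frac{y_s+\epsilon*}{U}.$$

Substituting gives the exact identity

$$\begin{aligned}\frac{\mathcal Af}{N\epsilon}={}&\eta\Big[U(D^2f)_-+\big((Dy)_--s-\eta\big)f+zf_+\Big]-lU\,Df+yf\\&+\epsilon\Big[\frac\eta4(f_-+pf)+\frac l2(s+\eta)f-lzf_+\Big].\end{aligned}$$

Take $f_r=\epsilon^r\binom jr$, which converges to every order to $\eta^r/r!$. By Lemma 7, $\mathcal Af_r/(N\epsilon)$ converges to every order to

$$\Big[\eta\,\partial_\eta^2-(p-1)\partial_\eta+\varphi(s+\eta)+2\eta\,\varphi'(s+\eta)-\eta(s+\eta)\Big]\frac{\eta^r}{r!}.$$

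The Taylor series of this function in $\eta$ is

$$-(p-r)\frac{\eta^{r-1}}{(r-1)!}+\sum_{i\ge0}\binom{r+i}{i}V_i\,\frac{\eta^{r+i}}{(r+i)!},$$

where the first term is absent for $r=0$.

On $\{0,\dots,p-1\}$, Newton's interpolation formula reads $\phi=\sum_{r<p}D^r\phi(0)\,f_r$. Apply it to $\phi=\mathcal Af_r$. It follows that the vector

$$g_r^N=(-\epsilon)^{1-p}\langle c,f_r\rangle,\qquad 0\le r\le p-1,$$

solves a linear system in $s$ whose matrix converges locally uniformly to that of (T). Since $1_{j=0}=\sum_r(-1)^r\binom jr$, we also have

$$c_0=\sum_{r=0}^{p-1}(-\epsilon)^{p-1-r}g_r^N .\tag{16}$$

### 6.3 Identifying the solutions

With our parameters, $u=x^{1/p-1}e^{-x/p}$ does not depend on $t$. Fix $k<p$, and let $E_k^N(s)$ be the probability that the $N$-point ensemble with weight $u$ and $\beta=2/p$ has exactly $k$ points above $t$. By Theorem 1(b), (S) has a solution with $c_0=E_k^N$.

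The corresponding vectors $g^N(0)$ are bounded. If they were not, we could divide by $|g^N(0)|$ and pass to a subsequence. By (16) and $0\le E_k^N\le1$, the limit would be a nonzero solution of (T) with $g_{p-1}\equiv0$. This is impossible, because the $r$-th equation of (T) determines $g_{r-1}$ from $g_r,\dots,g_{p-1}$.

So along a subsequence, $g^N$ converges locally uniformly to a solution $g$ of (T), and $E_k^N\to g_{p-1}$. By [RRV, Theorem 1.4], $E_k^N\to E_k$ outside a countable set. Since $E_k$ is right-continuous, $E_k=g_{p-1}\in\mathcal E$.

Next we use Forrester's decimation theorem [Fo2, Theorem 2]. Take the $pn$-point ensemble with $\beta=2/p$ and weight $e^{-x/p}$, and keep every $p$-th point counted from the top. The theorem states that the result is the $n$-point ensemble with $\beta=2p$ and weight $e^{-x}$. Applying [RRV, Theorem 1.4] to both ensembles gives

$$F(s)=F_{2p}(p^{-2/3}s)=\sum_{k<p}E_k(s)\in\mathcal E .$$

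It remains to prove independence and uniqueness. Let $\pi_k(s)$ be the probability that the Airy$_{2/p}$ process has at least $k$ points above $s$. By [RRV, Theorem 1.2], there is a kernel $\kappa(x,\cdot)$, supported on $(x,\infty]$, such that

$$\pi_k(s)=\int_{\mathbb R^k}\kappa(s,dx_1)\,\kappa(x_1,dx_2)\cdots\kappa(x_{k-1},dx_k).$$

For $x\ge s$ we have $\kappa(x,\mathbb R)=\pi_1(x)\le\pi_1(s)$. Therefore $\pi_{k+1}\le\pi_1\pi_k$. Also $\pi_p=1-F>0$, by the tail asymptotics in [RRV, Theorem 1.3].

As $s\to+\infty$ we have $\pi_1\to0$. So for every $k<p$,

$$E_k=\pi_k-\pi_{k+1}\sim\pi_k,\qquad \pi_{k+1}=o(\pi_k).$$

Hence $E_0,\dots,E_{p-1}$ are linearly independent and form a basis of $\mathcal E$.

Every nonzero $E\in\mathcal E$ is therefore asymptotic to a nonzero multiple of some $\pi_k$ with $k<p$. Thus $1-F=\pi_p=o(E)$. If another $\tilde F\in\mathcal E$ had the same property, then $E=F-\tilde F\ne0$ would satisfy $E=o(E)$, a contradiction. ∎
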